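\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Time}{\mathsf{time}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}

\title{Time-bounded Reachability for Second-order Hybrid Automata:\\
Universality and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{time-bounded reachability} for hybrid automata whose flows
are linear differential equations with bounded inputs. For rectangular
automata with non-negative rates, Brihaye et al.\ showed that the problem
is \textsc{NExpTime}-complete and that the reachable sets can be computed.
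For linear dynamics, the problem was not understood even for one location
with a convex invariant and no edges. We settle this case. First, we
characterise its reachable sets: up to projection, the sets reachable at
a given time are \emph{exactly} the bounded intersections of recursively
enumerable families of rational half-spaces. Second, we construct a fixed
convex polytope in which it is undecidable whether a point mass, with
rectangular bounds on velocity and acceleration, can move to a given point
and stop there within four time units. Without the time bound, the answer
is always yes. Third, we deduce that exact kinodynamic motion planning is
undecidable in some fixed dimension, even without obstacles, and that the
values of continuous linear programs with constant coefficients cannot be
approximated.
\end{abstract}

\section{Introduction}

In a \emph{hybrid system}, a discrete controller acts on physical quantities
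that evolve continuously. \emph{Hybrid automata} model such systems by a
finite graph. Each location carries a law of evolution and an invariant,
and each edge may test and reset the variables. The basic verification
question is reachability, and it is undecidable even when all variables
evolve at constant rates~\cite{HKPV98}.

The programme of \emph{time-bounded verification}~\cite{ORW09} seeks to
recover decidability by bounding the duration of runs, but not their number
of discrete steps. Brihaye, Doyen, Geeraerts, Ouaknine, Raskin and Worrell
carried it out for rectangular hybrid automata with non-negative rates.
They proved that time-bounded reachability is decidable~\cite{ICALP11},
that it is \textsc{NExpTime}-complete, and that the states reachable within
$T$ time units form a computable finite union of polyhedra~\cite{BDGORW12}.
Decidability is lost with negative rates or diagonal
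guards~\cite{ICALP11}, and with recursion~\cite{KMT14}. In each case, the
\emph{discrete} part of the automaton executes a counter machine at
ever-increasing speed.

These results concern rates that do not depend on the variables. Such rates
cannot describe inertia, and tools such as
\textsc{SpaceEx}~\cite{SpaceEx} therefore work with locations of the form
\begin{equation}\label{eq:flow}
 \dot x=Ax+Bu,\qquad u\in U,\qquad x\in X,
\end{equation}
where $U$ and $X$ are convex polytopes. Any time-bounded theory of these
automata has to begin with one question: \emph{what can be reached in
bounded time inside a single location?} There are grounds for optimism,
since \eqref{eq:flow} has no discrete part and its runs of a given duration
form a convex set. Without the invariant $X$, Dantam and Pouly~\cite{DP21}
obtained decidability in bounded time, conditionally on Schanuel's
conjecture. With state constraints, the best studied case is
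\emph{kinodynamic planning}, in which a point mass moves under velocity and
acceleration bounds. It has approximation algorithms~\cite{DXCR93} and an
exact algorithm in the plane~\cite{CRR91}. To our knowledge, decidability of
the exact problem was open in every higher dimension. In discrete time and
with an unbounded horizon, Fijalkow et al.~\cite{FOPSW19} proved
undecidability for non-convex input sets, and hardness for the Positivity
Problem for convex ones. L\"ofberg~\cite{Lof26} recently proved that
stability of linear model predictive control is undecidable; there, an
optimiser selects each input, so the closed loop is nonlinear.

We answer the question completely. \emph{First}, we show that
\eqref{eq:flow} is \emph{universal}. The projections of its reachable sets
at a given time are exactly the bounded sets defined by a recursively
enumerable family of linear inequalities (Theorem~\ref{th:main}). A point
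mass suffices to obtain them all. \emph{Second}, we deduce that
\emph{time-bounded reachability is undecidable} for one fixed point mass
in a convex polytope, moving from rest to rest (Theorem~\ref{th:undec}).
For this system unbounded reachability is trivial, so the time bound is
itself the cause of undecidability. \emph{Third}, we apply these results to
kinodynamic planning and to Bellman's continuous linear
programs~\cite{Bel53}. The dimensions we obtain are fixed but large, and
kinodynamic planning in dimension three is not settled here.

The obstacle to such results is that the average of two runs is a run, so
nothing can play the role of a test. We overcome it in two steps. In
Section~\ref{sec:force}, three carts that must brake in turn provide a Zeno
clock. In Section~\ref{sec:chains}, linear constraints force a computation
by making it carry its own certificate of optimality.
Section~\ref{sec:univ} combines the two, and Section~\ref{sec:undec} draws
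the consequences. Both steps have ancestors. Chattering in optimal control
goes back to Fuller~\cite{Ful60} and, with state constraints, to
Robbins~\cite{Rob80}. Zeno simulation of machines appears
in~\cite{AM98,ICALP11}. The evaluation of circuits and complementarity
problems by linear programs is classical~\cite{DLR79,Man76}, as is the
simulation of machines by recurrent networks~\cite{SS95}. Two
discretisation arguments are deferred to the appendix.

\section{Definitions}

A \emph{polytope} is a bounded intersection of finitely many closed
half-spaces with rational coefficients. It is \emph{rectangular} if it is a
product of intervals. We write $|\cdot|$ for the maximum norm, $\dist$ for
the associated distance, and $\one$ for the all-ones vector. Inequalities
between vectors, or between a vector and a scalar, are read coordinatewise,
and so is $z^+=\max(0,z)$.

\paragraph{One-location automata}
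A \emph{one-location automaton} $\cH=(A,B,X,U)$ consists of rational
matrices $A,B$ and polytopes $X,U$. It has no edges. A \emph{run} of
duration $T$ is a Lipschitz function $x:[0,T]\to X$ such that
$\dot x=Ax+Bu$ almost everywhere, for some measurable $u:[0,T]\to U$. We
denote by $\Reach^{=T}(x_0)$ and $\Reach^{\le T}(x_0)$ the sets of last
states of the runs from $x_0$ of duration exactly $T$ and at most $T$,
respectively.

\begin{problem}[Time-bounded reachability]\label{pb}
Given $\cH$, rational states $x_0,x_1$ and a rational time bound $T$,
decide whether $x_1\in\Reach^{\le T}(x_0)$.
\end{problem}

\paragraph{Point masses}
A \emph{point mass} is given by three polytopes $P,V,U\subseteq\R^n$. It is
the one-location automaton with state $(q,\dot q)$ and constraints
\[
 q\in P,\qquad \dot q\in V,\qquad \ddot q\in U .
\]
Thus $\dot q$ is Lipschitz, and statements on $\ddot q$ are meant almost
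everywhere. A point mass is \emph{centred} if $0\in P$ and $0$ is interior
to both $V$ and $U$.

For a centred point mass, let $\Time(b)$ be the infimum of the durations of
the runs from $(0,0)$ to $(b,0)$. It is finite for every $b\in P$, because
the segment from $0$ to $b$ can be traversed slowly. It is then attained,
by the Arzel\`a--Ascoli theorem. Since a mass at rest may wait,
$\Time(b)\le T$ holds iff $(b,0)\in\Reach^{=T}(0,0)$.

\paragraph{Effective convex sets}
A set $K\subseteq\R^d$ is an \emph{effective convex set} if it is bounded
and
\[
 K=\{p\mid f(p)\le0\text{ for all }f\in F\}
\]
for some recursively enumerable (r.e.) set $F$ of affine forms with integer
coefficients. A \emph{presentation} of $K$ consists of a program enumerating
$F$ and an integer $R\ge1$ with $K\subseteq[-R,R]^d$. Every compact convex
set whose complement is an r.e.\ union of rational open balls is of this
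kind: by compactness, one can enumerate the rational open half-spaces that
contain it. The following upper bound is proved in the appendix.

\begin{lemma}\label{lem:upper}
For every one-location automaton and all rational $x_0$ and $T$, the image
of $\Reach^{=T}(x_0)$ under a rational linear map is an effective convex
set.
\end{lemma}

For the first-order dynamics $\dot x=u$ this bound is far from tight. Every
run can be straightened, so for $x_0\in X$ the reachable set is the
polytope $X\cap(x_0+TU)$. At second order, the invariant can dictate a run
long before the run touches its boundary. The simplest example is a cart
that approaches a wall.

\begin{lemma}\label{lem:brake}
Let $c\ge0$ and $\ddot c\le a$ on $[0,d]$, with $c(0)=ad^2/2$ and
$\dot c(0)=-ad$. Then $\ddot c=a$ on $[0,d]$.
\end{lemma}
\begin{proof}
Taylor's formula gives $0\le c(d)=\int_0^d(d-s)(\ddot c(s)-a)\,ds$, and the
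integrand is non-positive.
\end{proof}

\section{Forcing runs}\label{sec:force}

We describe two systems that have only one run. Affine forms in their
positions, velocities and accelerations are then known functions of time.
We will use these functions to switch other constraints on and off.

\paragraph{A timer}
Let $\Delta\subseteq\R^3$ be the simplex with vertices
\[
 (1,0,0),\quad(-1,1,0),\quad(0,-1,1),\quad(0,0,-1),
\]
and let the affine forms $\chi_0,\dots,\chi_3$ be the corresponding
barycentric coordinates. The vertices sum to zero, so $\chi_k(0)=1/4$.

\begin{lemma}\label{lem:timer}
Exactly one $r=(r_1,r_2,r_3)$ on $[0,4]$ satisfies $\ddot r\in\Delta$,
$r(0)=\dot r(0)=\dot r(4)=0$ and $r(4)=\one$. It is given by
$\dot r_k(t)=(1-|t-k|)^+$.
\end{lemma}
\begin{proof}
The given function satisfies the conditions. For uniqueness, put
\[
 \gamma_1=3r_1+2r_2+r_3,\quad \gamma_2=2r_1+4r_2+2r_3,\quad
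 \gamma_3=r_1+2r_2+3r_3 .
\]
Inspecting the vertices of $\Delta$ shows that
$-k\le\ddot\gamma_k\le4-k$. Hence
$\dot\gamma_k(t)\le\min\{(4-k)t,\,k(4-t)\}$. Both sides have integral
$2k(4-k)$ over $[0,4]$, so they are equal. The map $r\mapsto\gamma$ has
determinant $16$, so this determines $r$.
\end{proof}

Let $\omega=1-\dot r_2-\dot r_3$. Direct integration gives the following
facts about the run of Lemma~\ref{lem:timer}.
\begin{itemize}
\item $\chi_k(\ddot r)$ is the indicator function of $[k,k+1]$.
\item $\omega(t)=\min\{1,\dist(t,[2,3])\}$.
\item $1-r_1$ vanishes on $[2,4]$, and is at least $(t-2)^2/4$ on $[0,2]$.
\item $r_3$ vanishes on $[0,2]$, and is at least $(t-2)^2/4$ on $[2,4]$.
\end{itemize}

\paragraph{A Zeno clock}
Consider three carts $c=(c_0,c_1,c_2)$, indexed modulo $3$, each with a
wall at $0$. Their acceleration vector lies in the triangle $\Theta$ with
vertices
\[
 a_0=(1,8,-6),\qquad a_1=(-6,1,8),\qquad a_2=(8,-6,1).
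\]
So a cart can brake fully only by pushing another one towards its wall.
Let $t_n=3-2^{-n}$ and $d_n=t_{n+1}-t_n=2^{-n-1}$. We call $[t_n,t_{n+1}]$
\emph{phase $n$}.

\begin{lemma}\label{lem:clock}
Exactly one $c$ on $[2,3]$ satisfies $c\ge0$, $\ddot c\in\Theta$,
$c(2)=(0,1,\frac12)$ and $\dot c(2)=(0,-4,1)$. It has $\ddot c=a_n$ in phase
$n$, and ends at rest at $0$. At time $t_n$,
\begin{equation}\label{eq:carts}
\begin{aligned}
 (c_n,\dot c_n)&=(0,0),\\
 (c_{n+1},\dot c_{n+1})&=(4d_n^2,-8d_n),\\
 (c_{n+2},\dot c_{n+2})&=(2d_n^2,2d_n).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Equation~\eqref{eq:carts} holds for $n=0$. Assume it for $n$. By
Lemma~\ref{lem:brake}, $\ddot c_{n+1}=8$ in phase $n$. The only point of
$\Theta$ with this coordinate is $a_n$. Thus carts $n$, $n+1$, $n+2$ have
accelerations $1$, $8$, $-6$, and at time $t_{n+1}$ their states are
\[
 (d_n^2/2,\ d_n),\qquad(0,0),\qquad(d_n^2,\ -4d_n).
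\]
As $d_n=2d_{n+1}$, this is \eqref{eq:carts} for $n+1$.

The function so obtained is non-negative. Indeed, in phase $n$,
\begin{equation}\label{eq:pieces}
 c_n(t)=\tfrac12(t-t_n)^2,\qquad c_{n+1}(t)=4(t_{n+1}-t)^2,\qquad
 c_{n+2}(t)\ge d_n^2,
\end{equation}
the last by concavity. Positions and velocities tend to $0$ as $t\to3$.
\end{proof}

By \eqref{eq:carts}, $\dot c(t_n)=d_nv_n$, where $v_0=(0,-8,2)$,
$v_1=(2,0,-8)$ and $v_2=(-8,2,0)$, again indexed modulo $3$. These vectors
form a basis. Let $h_0,h_1,h_2$ be the dual basis of linear forms. Along
the run, $h_j(\dot c)$ is affine in each phase. Its value at $t_n$ is $d_n$
if $n\equiv j$, and $0$ otherwise. In particular,
\begin{equation}\label{eq:hats}
 h_j(\dot c)\ge0\text{ on }[2,3],\qquad
 h_{n+2}(\dot c)=0\text{ throughout phase }n.
\end{equation}

\section{Computing with convex constraints}\label{sec:chains}

This section takes place in discrete time. We define an arbitrary effective
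convex set by the existence of an infinite sequence whose consecutive terms
satisfy fixed linear inequalities.

\paragraph{Counter machines}
We use deterministic counter machines that run forever. Instruction $i$ has
a counter $\kappa(i)$, an increment $\delta_i\in\{-1,1\}$ and two
successors, $\mathsf{zero}(i)$ and $\mathsf{pos}(i)$. If the counter has
value $k$, it receives the value $(k+\delta_i)^+$. Control passes to
$\mathsf{zero}(i)$ if $k=0$, and to $\mathsf{pos}(i)$ otherwise. Let
$i_0=1,i_1,i_2,\dots$ be the instructions executed from given initial
counter values.

\begin{lemma}\label{lem:net}
One can compute an integer matrix $W$, linear forms $s_i$ and an integer
vector $\bar z\ge0$ with the following property. If $z_0=\bar z$ and
$z_{n+1}=(Wz_n)^+$, then $s_i(z_n)$ is $1$ for $i=i_n$, and $0$ for all
other $i$. Only $\bar z$ depends on the initial counter values.
\end{lemma}
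\begin{proof}
The coordinates of $z$ are $\mathsf{start}$, one $\mathsf{cnt}_k$ per
counter, and $\mathsf{exe}_i,\mathsf{nil}_i$ for each instruction. In
$\bar z$, $\mathsf{start}$ is $1$, the counters have their initial values,
and the rest is $0$. Put
\[
 s_j=[j=1]\,\mathsf{start}+\sum_{\mathsf{zero}(i)=j}\mathsf{nil}_i
 +\sum_{\mathsf{pos}(i)=j}(\mathsf{exe}_i-\mathsf{nil}_i),
\]
and define $W$ by the updates
\begin{align*}
 \mathsf{start}&:=0, &
 \mathsf{cnt}_k&:=\Bigl(\mathsf{cnt}_k+\sum_{\kappa(i)=k}\delta_is_i\Bigr)^+,\\
 \mathsf{exe}_i&:=s_i^+, &
 \mathsf{nil}_i&:=(s_i-\mathsf{cnt}_{\kappa(i)})^+ .
\end{align*}
By induction, the counters are correct, $\mathsf{exe}_i$ indicates that $i$
has just been executed, and $\mathsf{nil}_i$ indicates that moreover its
counter was zero. So $s_j$ indicates that $j$ is the current instruction.
\end{proof}

\paragraph{Removing the maximum}
The relation $z'=(Wz)^+$ is not convex. We relax it to $z'\ge0$ and
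$z'\ge Wz$. Among the relaxed sequences, the true one minimises a heavily
discounted sum of all coordinates. The minimum is unknown, so we cannot
impose it as a constraint. Instead, we require a solution of the dual linear
program with the same value.

Let $w\ge1$ be an integer bounding the sum of the absolute values in each
column of $W$, and let $\Lambda=3w$. Consider the following constraints on
vectors $z_n,\pi_n,\beta_n$ and scalars $g_n$, for all $n\ge0$:
\begin{equation}\label{eq:dual}
\begin{gathered}
 z_0=\bar z,\qquad g_0=\pi_0\cdot\bar z,\\
 z_{n+1}\ge0,\qquad z_{n+1}\ge Wz_n,\\
 0\le\beta_{n+1}\le\one+\pi_{n+1},\qquad |\pi_{n+1}|\le\tfrac12,\qquad
 \Lambda\pi_n=W^{\top}\beta_{n+1},\\
 g_{n+1}\ge0,\qquad \Lambda g_n=\one\cdot z_{n+1}+g_{n+1}.
\end{gathered}
\end{equation}
All of them are affine, because $\bar z$ is a constant.

\begin{lemma}\label{lem:dual}
Every solution of \eqref{eq:dual} satisfies $z_{n+1}=(Wz_n)^+$ for all $n$.
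There is a solution whose $n$-th term has norm at most
$(2+\one\cdot\bar z)\Lambda^n$.
\end{lemma}
\begin{proof}
Let $G_n=g_n-\pi_n\cdot z_n$ and, for $n\ge1$,
\[
 E_n=(\one+\pi_n-\beta_n)\cdot z_n+\beta_n\cdot(z_n-Wz_{n-1}).
\]
The recurrences for $\pi$ and $g$ give $\Lambda G_{n-1}-G_n=E_n$. Hence
\begin{equation}\label{eq:gap}
 \sum_{n=1}^N\Lambda^{-n}E_n=G_0-\Lambda^{-N}G_N .
\end{equation}
In a solution, $G_0=0$ and $G_N\ge-\frac12\one\cdot z_N$. Moreover,
\[
 \sum_{n=1}^N\Lambda^{-n}\,\one\cdot z_n=g_0-\Lambda^{-N}g_N\le g_0,
\]
so $\Lambda^{-N}\one\cdot z_N$ tends to $0$. Each $E_n$ is a sum of products
of non-negative numbers, so by \eqref{eq:gap} all these products vanish. In
each coordinate, the weights $\one+\pi_n-\beta_n$ and $\beta_n$ add up to at
least $\frac12$. Therefore $z_n$ or $z_n-Wz_{n-1}$ vanishes in that
coordinate. As both are non-negative, $z_n=(Wz_{n-1})^+$.

For existence, let $(z_n)$ be the true sequence. Let $D_n$ be the diagonal
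matrix with entry $1$ where $Wz_{n-1}$ is positive, and $0$ elsewhere. The
map
\[
 (\pi_n)_{n\ge0}\ \longmapsto\
 \bigl(\Lambda^{-1}W^\top D_{n+1}(\one+\pi_{n+1})\bigr)_{n\ge0}
\]
sends the sequences bounded by $\frac12$ to sequences bounded by $\frac12$,
and contracts the supremum distance by a factor $3$. Take its fixed point,
and put $\beta_0=0$ and $\beta_n=D_n(\one+\pi_n)$ for $n\ge1$. Then $E_n=0$
for all $n\ge1$. Since $\one\cdot z_{n+1}\le w\,\one\cdot z_n$, we can
define
\[
 g_n=\sum_{k\ge1}\Lambda^{-k}\,\one\cdot z_{n+k}\ \le\ \tfrac12\one\cdot z_n .
\]
All constraints are now clear, except $G_0=0$. By \eqref{eq:gap},
$|G_0|=\Lambda^{-N}|G_N|\le3^{-N}\one\cdot\bar z$ for every $N$, so it holds
too. The norm bound follows from $\one\cdot z_n\le w^n\,\one\cdot\bar z$.
\end{proof}

\paragraph{Testing a point}
The bits $s_i(z_n)$ are now forced. They can therefore select linear
operations on further variables, and we use them to test a point against
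each inequality of a presentation.

\begin{proposition}\label{prop:chain}
From a presentation of an effective convex set $K\subseteq\R^d$, one can
compute an integer $C\ge R$, a rational affine map $J$ on $\R^d\times\R^m$
and a rational linear map $L$ on $\R^m\times\R^m$ as follows. Call
$(y_n)_{n\ge0}$ a \emph{chain for $p$} if
\[
 J(p,y_0)\le0\qquad\text{and}\qquad L(y_n,y_{n+1})\le0\ \text{ for all }n .
\]
If $p$ has a chain, then $p\in K$. Conversely, every $p\in K$ has a chain
with $|y_n|\le C4^{-n}$. The dimension $m$ depends only on $d$.
\end{proposition}
\begin{proof}
We use a counter machine in which each instruction $i$ is labelled by a
form $f_i\in\{0,\pm1,\pm p_1,\dots,\pm p_d\}$, and some instructions are
marked as \emph{checks}. The machine runs the enumeration of $F$ using
instructions labelled $0$. When it finds a form $f$, it executes
instructions whose labels sum to $f$, then a check labelled $0$, then
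instructions whose labels sum to $-f$. It then resumes the enumeration. By
universality of counter machines~\cite{Min67}, one machine suffices for each
$d$, with the program for $F$ supplied in a counter. Writing
$S_n=\sum_{k<n}f_{i_k}$, we have
\begin{equation}\label{eq:checks}
 p\in K\iff S_n(p)\le0\text{ whenever $i_n$ is a check.}
\end{equation}

Apply Lemma~\ref{lem:net} to this machine, and view each $f_i$ as a linear
form in $(1,p)$. Add to \eqref{eq:dual} variables $\xi_n\in\R^{d+1}$ and
$\sigma_n\in\R$, subject to $\xi_0=(1,p)$, $\sigma_0=0$, $2\xi_{n+1}=\xi_n$
and
\begin{align*}
 |2\sigma_{n+1}-\sigma_n-f_i(\xi_n)|&\le2R\,(1-s_i(z_n))
   &&\text{for each instruction }i,\\
 \sigma_n&\le2R\,(1-s_i(z_n))&&\text{for each check }i.
\end{align*}
By Lemmas~\ref{lem:net} and~\ref{lem:dual}, the right-hand sides are $0$ for
$i=i_n$ and $2R$ otherwise. So every solution has $\sigma_n=2^{-n}S_n(p)$,
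and $p\in K$ by \eqref{eq:checks}. Conversely, let $p\in K$ and choose these
values of $\sigma_n$. Then $|f_i(\xi_n)|\le R$ and
$|\sigma_n|\le Rn2^{-n}\le R$, so the constraints for $i\ne i_n$ hold too.

Let $\zeta_n$ collect all the variables of index $n$, and put
$C=R+2+\one\cdot\bar z$. For $p\in K$ we have found a solution with
$|\zeta_n|\le C\Lambda^n$. Let $\theta=1/(4\Lambda)$ and change variables to
$y_n=(e_n,\eta_n)=\theta^n(1,\zeta_n)$. That is, impose $e_0=1$ and
$e_{n+1}=\theta e_n$, impose the initial constraints on $\eta_0$, and replace
each constraint $a+b\cdot\zeta_n+b'\cdot\zeta_{n+1}\le0$ by
\[
 ae_n+b\cdot\eta_n+\theta^{-1}b'\cdot\eta_{n+1}\le0 .
\]
Writing equations as pairs of inequalities gives $J$ and $L$.
\end{proof}

\section{Time-bounded reachable sets are universal}\label{sec:univ}

We can now state the main result.

\begin{theorem}\label{th:main}
For $K\subseteq\R^d$, the following are equivalent.
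\begin{enumerate}
\item[(i)] $K$ is an effective convex set.
\item[(ii)] $K$ is the image of $\Reach^{=T}(x_0)$ under a rational linear
map, for some one-location automaton and some rational $x_0$ and $T$.
\item[(iii)] $K=\{p\mid\Time(\varphi(p))\le4\}$ for some centred point mass
with rectangular $V$ and $U$, and some injective rational affine map
$\varphi$.
\end{enumerate}
In (ii) one can take a point mass, $T=4$, and the projection on the first
$d$ position coordinates. The objects in (ii) and (iii) can be computed from
a presentation of $K$, in a dimension that depends only on $d$.
\end{theorem}

To prove it, we build a point mass whose runs contain chains. It loads $p$
and the first terms of a chain during $[0,2]$, and goes through the whole
chain during $[2,3]$. Three registers hold the terms in turn.

\paragraph{The construction}
Take $C,J,L$ from Proposition~\ref{prop:chain}. Scale each component of $J$
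and $L$ so that the absolute values of its coefficients, including the
constant, sum to at most $1$. Let $M=400C$, and put $\Theta_0=\{(0,3,0)\}$,
$\Theta_1=\{(0,-7,1)\}$ and $\Theta_2=\Theta$. The point mass $\cH_K$ has
position
\[
 q=(p,r,c,y^0,y^1,y^2)\in\R^d\times\R^3\times\R^3\times(\R^m)^3,
\]
where the registers $y^j$ are indexed modulo $3$. Its polytopes are defined
by $|q|,|\dot q|,|\ddot q|\le M$ and by the following constraints, for
$j,k\in\{0,1,2\}$. Recall that $\omega=1-\dot r_2-\dot r_3$.
\begin{align}
 c&\ge0\tag{P1}\\
 J(p,y^0)&\le M(1-r_1+r_3)\tag{P2}\\
 L(y^j,y^{j+1})&\le M(1-r_1+c_j)\tag{P3}\\[1ex]
 |\dot p|&\le M\omega\tag{V1}\\
 |\dot y^j|&\le M(\omega+h_{j+1}(\dot c))\tag{V2}\\[1ex]
 \ddot r&\in\Delta\tag{U1}\\
 \dist(\ddot c,\Theta_k)&\le M(1-\chi_k(\ddot r))\tag{U2}\\
 |\ddot p|&\le M(1-\chi_3(\ddot r))\tag{U3}
\end{align}
These constraints are convex and polyhedral, since we use the maximum norm.
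The origin satisfies (P1)--(P3), and it satisfies all constraints on
velocities and accelerations strictly. So $\cH_K$ is centred.

\begin{lemma}\label{lem:sound}
If a run of $\cH_K$ of duration $4$ from $(0,0)$ has $r(4)=\one$ and
$\dot r(4)=0$, then $p(4)\in K$.
\end{lemma}
\begin{proof}
By (U1), $r$ is the run of Lemma~\ref{lem:timer}. Then (U2) gives
$\ddot c\in\Theta_k$ on $[k,k+1]$. Integrating over $[0,2]$ yields
$c(2)=(0,1,\frac12)$ and $\dot c(2)=(0,-4,1)$. By (P1), $c$ is the run of
Lemma~\ref{lem:clock} on $[2,3]$.

Define $y_n=y^n(t_n)$. By (V2) and \eqref{eq:hats}, register $y^{n+1}$ is
constant in phase $n$, so $y^{n+1}(t_n)=y_{n+1}$. At time $t_n$ we have
$r_1=1$ and $c_n=0$, so (P3) gives $L(y_n,y_{n+1})\le0$. At time $t_0=2$,
(P2) gives $J(p(2),y_0)\le0$. Thus $p(2)$ has a chain and lies in $K$.
Finally, $\dot p=0$ on $[2,3]$ by (V1), and $\ddot p=0$ on $[3,4]$ by (U3).
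Hence $p(4)=p(2)$.
\end{proof}

\begin{lemma}\label{lem:complete}
For every $p^*\in K$, $\cH_K$ has a run of duration $4$ from rest at the
origin to rest at $(p^*,\one,0,0,0,0)$.
\end{lemma}
\begin{proof}
Fix a chain for $p^*$ with $|y_n|\le C4^{-n}$.

\emph{The run.} Let $r$ be as in Lemma~\ref{lem:timer}. Let $c$ have the
accelerations in $\Theta_0$ and $\Theta_1$ on $[0,1]$ and $[1,2]$, follow
Lemma~\ref{lem:clock} on $[2,3]$, and then stay at $0$. Put
$p(t)=r_1(t)p^*$.

For $j=0,1,2$, put $y^j(t)=r_1(t)y_j$ on $[0,t_j]$. For each $n\equiv j$,
move $y^j$ from $y_n$ to $y_{n+3}$ during $[t_n,t_{n+2}]$, with velocity
\[
 \dot y^j=\frac{y_{n+3}-y_n}{I_n}\,h_{j+1}(\dot c),\qquad
 I_n=\int_{t_n}^{t_{n+2}}h_{j+1}(\dot c)\,dt=\tfrac3{32}\,4^{-n},
\]
and keep it constant during phase $n+2$. Put $y^j=0$ on $[3,4]$. On
$[t_n,t_{n+2}]$, the function $h_{j+1}(\dot c)$ vanishes at both ends and has
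slopes $\frac12$ and $-1$. Since $|y_{n+3}-y_n|/I_n\le22C$, we obtain
\begin{equation}\label{eq:speed}
 |\dot y^j|\le22C\,h_{j+1}(\dot c)\ \text{ on }[2,3],\qquad
 |\ddot y^j|\le22C\ \text{ on }[0,4].
\end{equation}
Both $y^j$ and $\dot y^j$ tend to $0$ as $t\to3$, so $\dot q$ is Lipschitz.
The end states are as required, and $|q|,|\dot q|,|\ddot q|\le M$.

\emph{Accelerations.} (U1) holds by construction. In (U2) and (U3), the
right-hand side is $0$ or $M$. The left-hand side vanishes in the first
case, and is always at most $\max(15,C)$.

\emph{Velocities.} We have $0\le\dot r_1\le\omega$, which gives (V1). On
$[2,4]$, (V2) follows from \eqref{eq:speed} and from
$\dot y^j=0$, $\dot c=0$ after time $3$. Next,
$\dot c(1)=(0,3,0)=-\frac1{42}(16v_0+4v_1+v_2)$. So
$h_j(\dot c)+\omega/2$ is non-negative at times $0$, $1$ and $2$, and it is
affine in between. On $[0,2]$ the right-hand side of (V2) is therefore at
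least $M\omega/2$, whereas $|\dot y^j|\le C\dot r_1\le C\omega$.

\emph{Positions.} On $[0,1]$, $c=(0,\frac32t^2,0)$. On $[1,2]$, $c_0=0$,
$c_2=\frac12(t-1)^2$, and $c_1\ge1$ by concavity. Together with
Lemma~\ref{lem:clock}, this gives (P1).

Each component of $J(p,y^0)$ is non-positive at time $2$ and has derivative
zero there. Its second derivative is at most $22C$. It is thus bounded by
$11C(t-2)^2\le M(t-2)^2/4$, which gives (P2).

For (P3), let $Z_j=\{t_n\mid n\equiv j\}\cup[3,4]$, a closed set. At time
$t_n\in Z_j$, the registers $y^j,y^{j+1}$ are at rest at $y_n,y_{n+1}$. On
$[3,4]$ they are at rest at $0$. So each component of $L(y^j,y^{j+1})$ is
non-positive with derivative zero at every point of $Z_j$. Expanding at the
nearest such point gives
\[
 L(y^j(t),y^{j+1}(t))\le11C\,\dist(t,Z_j)^2 .
\]
As $11\cdot36\le400$, it remains to show that
\begin{equation}\label{eq:gate}
 1-r_1(t)+c_j(t)\ge\dist(t,Z_j)^2/36 .
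\end{equation}
This is trivial on $[3,4]$. In phase $n$ it follows from \eqref{eq:pieces};
for $j\equiv n+2$, use $\dist(t,Z_j)\le t_{n+2}-t_n=\frac32d_n$. On $[0,2]$
and for $j=0$, it follows from $2\in Z_0$ and $1-r_1\ge(t-2)^2/4$. On
$[0,2]$ and for $j=1,2$, the right-hand side is at most $\frac14$. The
left-hand side is at least $\frac14$: on $[0,1]$ we have $1-r_1\ge\frac12$,
and on $[1,2]$ we have $1-r_1=\frac12(2-t)^2$ and $c_j\ge\frac12(t-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:upper} shows that (ii) implies (i). It also shows that (iii)
implies (i), since effective convex sets are closed under preimages by
injective rational affine maps.

Assume (i). By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $p\in K$ iff
$\Time(p,\one,0,0,0,0)\le4$ in $\cH_K$. To obtain (iii), we make $V$ and $U$
rectangular. As $\cH_K$ is centred, they are defined by inequalities of the
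forms $\ell(\dot q)\le1$ and $\ell(\ddot q)\le1$, with $\ell$ linear. For
each inequality, add a coordinate $s$ and add the equation $s=\ell(q)$ to
$P$. Replace the inequality by $\dot s\le1$ or $\ddot s\le1$, respectively.
Finally, bound all velocities and accelerations by a constant so large that
these bounds are redundant. The new point mass is centred, and its runs are
the images of the old ones under an injective linear map.

To obtain (ii), add to $\cH_K$ a coordinate $\rho$ with $\rho(0)=16$,
$\dot\rho(0)=-8$ and
\[
 0\le\rho\le16,\qquad|\dot\rho|\le8,\qquad|\ddot\rho|\le2,\qquad
 |r-\one|\le\rho .
\]
The other coordinates start at rest at $0$. In a run of duration $4$,
Lemma~\ref{lem:brake} gives $\rho=(4-t)^2$. Hence $r(4)=\one$ and
$\dot r(4)=0$, and $p(4)\in K$ by Lemma~\ref{lem:sound}. Conversely, the runs
of Lemma~\ref{lem:complete} have $|\ddot r|\le1$, hence
$|r-\one|\le(4-t)^2/2$. They therefore extend to the new system.

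In both constructions the number of added coordinates is bounded in terms of
$d$ and $m$, and $m$ depends only on $d$.
\end{proof}

\section{Time-bounded reachability is undecidable}\label{sec:undec}

We now apply Theorem~\ref{th:main} to particular sets $K$. Let
$H\subseteq\{1,2,\dots\}$ be the halting set.

\begin{theorem}\label{th:undec}
There is a centred point mass with rectangular $V$ and $U$ for which the set
of rational $b$ with $\Time(b)\le4$ is co-r.e.-complete. In particular,
Problem~\ref{pb} is undecidable for a fixed one-location automaton, a fixed
initial state and a fixed time bound.
\end{theorem}
\begin{proof}
Let $K$ be the set of all $(x,y)\in[0,1]^2$ such that
\[
 y-\frac{2x}k+\frac1{k^2}\ \ge\ \frac1{k^2(k+1)^2}\qquad\text{for all }k\in H.
\]
This is an effective convex set. At $(1/j,1/j^2)$ the left-hand side equals
$(1/j-1/k)^2$, so the inequality fails exactly when $j=k$. Hence
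$(1/j,1/j^2)\in K$ iff $j\notin H$. Theorem~\ref{th:main}(iii) gives
hardness, and Lemma~\ref{lem:upper} gives membership.
\end{proof}

The runs that we constructed switch infinitely often. The number $\Time(b)$,
however, does not depend on whether such runs are allowed. The proof is in
the appendix.

\begin{proposition}\label{prop:finite}
For a centred point mass and a rational $b\in P$, $\Time(b)$ is also the
infimum over the runs whose acceleration is piecewise constant with finitely
many pieces. It can be computed to any given precision.
\end{proposition}

\paragraph{The decidability frontier}
The algorithms of \cite{ICALP11,BDGORW12} need rectangular constraints and
non-negative rates. The same two hypotheses mark the frontier for point
masses, although these have no edges.

\begin{proposition}\label{prop:frontier}
Problem~\ref{pb} is decidable for point masses such that (a) $P$ and $V$ are
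rectangular, and (b) $U$ and the initial velocity are non-negative. It is
undecidable under (a) alone, and under (b) alone.
\end{proposition}
\begin{proof}
Under (b), positions and velocities are non-decreasing. Under (a) it then
suffices to check the invariant at both ends of a run. Without the
invariant, the states reachable from $(q_0,\dot q_0)$ at time $t$ form a
compact convex set. It consists of the $(q,\dot q)$ such that, for all
vectors $\alpha,\beta$,
\[
 \alpha\cdot(q-q_0-t\dot q_0)+\beta\cdot(\dot q-\dot q_0)
 \le\int_0^t\max_a\,(s\alpha+\beta)\cdot a\ ds,
\]
where $a$ ranges over the vertices of $U$. The integrand is piecewise affine
in $s$, with at most one piece per vertex. So the condition is effectively
definable in the ordered field of reals, whose theory is decidable.

For undecidability, start from the point mass of Theorem~\ref{th:undec}. To
obtain (a), add a coordinate $s$ for each inequality $\ell(q)\le\lambda$ of
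$P$. Impose $\ddot s=\ell(\ddot q)$ in $U$ and start $s$ at rest at $0$, so
that $s=\ell(q)$ throughout. Then replace the inequality by $s\le\lambda$,
and add redundant rectangular bounds.

To obtain (b), let $N$ bound the norms of the points of $V$ and $U$. Add a
coordinate $\rho$ with $\ddot\rho=1$, $\rho(0)=0$ and $\dot\rho(0)=1$, and
require $(\rho,\dot\rho)=(12,5)$ in the target. Then use the coordinates
$(q+N\rho\one,\rho)$.
\end{proof}

\paragraph{Computing reachable sets}
The fixpoint algorithm of \cite{BDGORW12} returns a formula of linear
arithmetic. For point masses, neither richer tame formulas nor numerical
approximations can replace it.

\begin{corollary}\label{cor:approx}
The following hold for point masses of some fixed dimension.
\begin{enumerate}
\item $\Reach^{\le4}(x_0)$ need not be definable in any o-minimal expansion
of the real field.
\item It is undecidable whether the maximum of the first coordinate over
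$\Reach^{=4}(x_0)$ is $0$ or $1$, given that it is one of the two. So
$\Reach^{=4}(x_0)$ cannot be computed within Hausdorff distance $1/3$.
\item It is undecidable whether some run from $x_0$ stays in the invariant
forever, given that otherwise none lasts four time units.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The set $K$ in the proof of Theorem~\ref{th:undec} is an affine preimage
of $\Reach^{\le4}(0,0)$. Its intersection with the parabola $y=x^2$ has
infinitely many components, because $H$ and its complement are infinite.

(2) Given $k$, cut $[0,1]$ by the inequality $p\le0$ if $k$ appears in $H$,
and apply Theorem~\ref{th:main}(ii).

(3) Do the same with the inequality $p\le-1$. If $k\in H$, no run has
duration $4$. Otherwise, the run constructed above is at rest at time $4$
and can wait forever.
\end{proof}

We end with two problems from outside verification.

\paragraph{Example 1: Kinodynamic planning}
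In the exact problem of \cite{CRR91,DXCR93}, one is given a closed polyhedral
free space, a start state and a goal state. One asks for a fastest
trajectory subject to bounds on the maximum norms of the velocity and the
acceleration.

\begin{corollary}\label{cor:kino}
There are a full-dimensional convex polytope $P$ and a start state for which
it is undecidable whether a given rational goal state can be reached within
time $\frac12$, subject to $q\in P$, $|\dot q|\le1$ and $|\ddot q|\le1$.
\end{corollary}
\begin{proof}
Rescale time in Theorem~\ref{th:undec} so that the bound is $\frac12$. Let
$q$ be the position of that point mass, and let $\varepsilon>0$ be a small
rational. The new system has coordinates $\varepsilon q$, $\tau_1$,
$\tau_2$, $\rho$, and also
\begin{align*}
 s&=(1-\varepsilon)\tau_1+\varepsilon\ell(q)
   &&\text{for each inequality $\ell(\dot q)\le1$ of $V$,}\\
 s&=(1-\varepsilon)\rho+\varepsilon\ell(q)
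   &&\text{for each inequality $\ell(\ddot q)\le1$ of $U$.}
\end{align*}
Its position constraints are these equations and the old constraints on $q$.
In the start and goal states, $q$ is at rest at $0$ and at $b$, and
$\tau_1,\tau_2,\rho$ have the values and derivatives of $t,t,t^2/2$ at $t=0$
and $t=\frac12$.

The unit bounds force the duration to be $\frac12$, with $\tau_1=\tau_2=t$
and $\rho=t^2/2$. The bounds $\dot s\le1$ on the first family and
$\ddot s\le1$ on the second then say exactly that $\dot q\in V$ and
$\ddot q\in U$. For $\varepsilon$ small enough, these imply all the other
unit bounds.

Finally, write the position constraints as inequalities, add $\tau_2-\tau_1$
to each right-hand side, and intersect with a large box. The resulting
polytope is full-dimensional. The trajectories in question do not change,
since $\tau_1=\tau_2$ along them.
\end{proof}

This does not conflict with \cite{DXCR93}, whose algorithms use a safety
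margin and return approximate optima.

\paragraph{Example 2: Continuous linear programs}
Maximising a rational linear form of $x(T)$ subject to \eqref{eq:flow} and
$x(0)=x_0$ is a \emph{continuous linear program}~\cite{Bel53} with constant
coefficients. Call a real \emph{upper semicomputable} if it is the infimum of
an r.e.\ set of rationals.

\begin{corollary}
The values of the feasible programs of this form with rational data are
exactly the upper semicomputable reals. In particular, one of them has the
uncomputable value $1-\sum_{k\in H}4^{-k}$.
\end{corollary}
\begin{proof}
The upper semicomputable reals are the right endpoints of the non-empty
effective convex subsets of $\R$. Apply Theorem~\ref{th:main} with $d=1$.
\end{proof}

\appendix

\subsection*{Proof of Lemma~\ref{lem:upper}}

Let $\psi$ be the linear map, and let $\lambda$ be a rational bound on
$|Ax+Bu|$ over $X\times U$. For $N\ge1$, put $h=T/N$. Let $K_N$ be the set of
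values of $\psi(x_N)$ over the solutions of
\[
 x_k,\,x_{k+1},\,\bar x_k\in X,\qquad\bar u_k\in U,\qquad
 |\bar x_k-x_k|\le\lambda h,
\]
\[
 x_{k+1}-x_k=h(A\bar x_k+B\bar u_k)\qquad(0\le k<N),
\]
with the given $x_0$. This is a polytope, computable from $N$ by
Fourier--Motzkin elimination. It suffices to show that
$\psi(\Reach^{=T}(x_0))=\bigcap_NK_N$.

A run yields a solution: take $x_k=x(kh)$, and let $\bar x_k,\bar u_k$ be the
averages of $x,u$ over $[kh,(k+1)h]$.

Conversely, let $p\in K_N$ for all $N$, and choose corresponding solutions.
Let $x^N$ interpolate the $x_k$ linearly, and let $\bar x^N,u^N$ be the step
functions with values $\bar x_k,\bar u_k$. Then $x^N$ is $\lambda$-Lipschitz
with values in $X$, we have $|\bar x^N-x^N|\le2\lambda T/N$, and
\[
 x^N(t)=x_0+\int_0^t(A\bar x^N+Bu^N)\,ds .
\]
Along a subsequence, $x^N$ converges uniformly to some $x$, and $u^N$
converges weakly in $L^2$ to some $u$. The $U$-valued functions form a closed
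convex subset of $L^2$, which is therefore weakly closed. So $u$ takes its
values in $U$. Passing to the limit shows that $x$ is a run with
$\psi(x(T))=p$.\qed

\subsection*{Proof of Proposition~\ref{prop:finite}}

Fix a rational $h>0$. An \emph{$N$-plan} is a sequence
$(q_k)_{k\in\mathbb Z}$ in $P$, equal to $0$ for $k\le0$ and to $b$ for
$k\ge N$, such that
\[
 q_{k+1}-q_k\in hV,\qquad q_{k+1}-2q_k+q_{k-1}\in h^2U .
\]
The existence of an $N$-plan is a finite linear program.

Take a run from $(0,0)$ to $(b,0)$ of duration at most $Nh$, and extend it by
constants. Sampling it at the times $kh$ gives an $N$-plan, because first and
second difference quotients are averages of $\dot q$ and $\ddot q$.

Conversely, let $\bar q$ interpolate an $N$-plan linearly at the times $kh$,
and put $q(t)=\frac1h\int_{t-h}^t\bar q$. By convexity, $q\in P$ and
$\dot q\in V$. On $[kh,(k+1)h]$, $\ddot q$ is the constant
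$(q_{k+1}-2q_k+q_{k-1})/h^2\in U$. So $q$ is a run from $(0,0)$ to $(b,0)$ of
duration $(N+1)h$, with finitely many pieces.

Let $N\ge1$ be least such that an $N$-plan exists. Then $\Time(b)$ and the
infimum over runs with finitely many pieces both lie in $[(N-1)h,(N+1)h]$.
As $N$ is computable and $h$ is arbitrary, both claims follow.\qed

\end{document}
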